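\documentclass[12pt,a4paper]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Central extensions, derivations and the MIP]{Central extensions, derivations and the modular isomorphism problem for $p$-groups with commutator subgroup of exponent $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $G$ be a finite $p$-group. We prove that the ring $\F_p[G]$ recognizes the group of automorphisms that $G$ induces on any elementary abelian normal subgroup: it is a quotient of every group basis. From a sharper form of this fact we solve the modular isomorphism problem for all $p$-groups of odd order whose commutator subgroup has exponent $p$, with no bound on the nilpotency class or on the exponent of the group.
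\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be finite $p$-groups whose group algebras over the field of $p$ elements are isomorphic. Must $G$ and $H$ be isomorphic? This question is the modular isomorphism problem. D.~Garc\'ia-Lucas, L.~Margolis and \'A.~del R\'io answered it in the negative for $p=2$, with groups whose commutator subgroup is cyclic of order $4$ \cite{GMR}. For odd primes it is open \cite[Problem 8.7]{Margolis}.

A long line of positive results concerns groups whose commutator subgroup $G'$ has exponent $p$. I.B.S.~Passi and S.K.~Sehgal treated the groups of class $2$ and exponent $p$ \cite{PS}, and R.~Sandling proved that $\F_p[G]$ always determines $G/(G')^p[G',G]$ \cite{Sandling}. Later work covers elementary abelian-by-cyclic groups \cite{Baginski}, groups of odd order with trivial fourth dimension subgroup \cite{Hertweck}, and some families of class $3$ \cite{MS}. The closest result to ours is due to D.~Tuzzolo, who recently settled the groups of odd order with trivial $(p+1)$-th dimension subgroup \cite{Tuzzolo}. Except for the elementary abelian-by-cyclic case, all of these bound the nilpotency class.

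Our way of removing the bound resembles the method that A.~Ruiz and A.~Viruel used for $2$-groups of maximal class \cite{RV}. They obtain a map to $BG$ by lifting it along a tower of central extensions with kernel of order $p$. At each stage they use operations on degree one cohomology classes which can be read in the group algebra, namely iterated Massey products. We lift a homomorphism from $H$ along a tower of the same kind, but we regard degree one classes as derivations of a group algebra, and iterated commutators of these derivations take the place of Massey products.

Call a subgroup $E$ of $G$ \emph{admissible} if it is normal and elementary abelian and, in case $p=2$, there is no $g\in G$ with $|[E,g]|=2$. Our result is the following:

\begin{theorem}\label{main}
Let $G$ and $H$ be finite $p$-groups with $\F_p[G]\cong\F_p[H]$ as rings. Let $E$ be an admissible subgroup of $G$, and put $C=C_G(E)$ and $M=G'\cap C$. Then $G/M^p[M,C]$ is a quotient of $H$. In particular, if $M\leq E$, then $G\cong H$.
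\end{theorem}
\begin{proof}
We climb from the trivial group to $G/C$ in Theorem \ref{graded}, after extending scalars. Lemma \ref{descent} brings the outcome back to $\F_p$, and the epimorphism is built in Theorem \ref{epi}. If $M\leq E$, then $M^p[M,C]=1$, and the last assertion follows from $|G|=|H|$.
\end{proof}

The choice $E=1$ gives back the theorem of Sandling. A large $E$ gives the result we are after:

\begin{corollary}\label{exponent}
Let $p$ be odd and let $G$ be a finite $p$-group with $(G')^p=1$. If $H$ is a finite $p$-group with $\F_p[G]\cong\F_p[H]$, then $G\cong H$.
\end{corollary}
\begin{proof}
Take $E$ maximal among the abelian normal subgroups of $G$ contained in $G'$. It is elementary abelian, hence admissible. Suppose that $M=G'\cap C_G(E)$ is larger than $E$. Then some $x\in M\setminus E$ is central modulo $E$, and $\langle E,x\rangle$ contradicts the choice of $E$. So $M=E$ and Theorem \ref{main} applies.
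\end{proof}

For odd $p$, this covers all the classes of groups listed above and every group with elementary abelian commutator subgroup. It also covers the groups of exponent $p$ of \cite[Problem 8.8]{Margolis}.

We do not settle the problem for all groups of odd order, and the conclusion is proved for the prime field only. For $p=2$ we do not know whether Corollary \ref{exponent} holds. Remark \ref{dihedral} shows that our lifting theorem fails there without the extra condition on $E$.

\medskip
\noindent\emph{Organization of the paper:} Section \ref{sec:derivations} introduces approximate derivations and contains the computation on which everything else rests. The lifting is carried out in Section \ref{sec:lifting}, and Section \ref{sec:prime} completes the proof of Theorem \ref{main}. Appendix \ref{sec:retraction} supplies a retraction, adapted from \cite{Sandling}, which is needed in the last step.

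\medskip
\noindent\emph{Notation:} We write $k$ for an algebraic closure of $\F_p$ and $\eps$ for the augmentation. The augmentation ideal of the group algebra of a group $N$, over $k$ or $\F_p$ according to the context, is $I(N)$. The subgroup generated by the $n$-th powers in $N$ is $N^n$, and $\Phi(N)$ is the Frattini subgroup. If $K$ is normal in $G$, an element of the group algebra is \emph{$G/K$-homogeneous} when it is supported on one coset of $K$, called its \emph{degree}. Group algebras of $p$-groups are local, so $x$ is a unit exactly when $\eps(x)\neq0$.


\section{Approximate derivations: definition and properties}\label{sec:derivations}

In this section and the next one we fix a finite $p$-group $G$ and an admissible subgroup $E$, and we put
$$
C=C_G(E),\qquad A=k[G],\qquad J=I(E)A .
$$
We also fix normal subgroups $C\leq L<K$ of $G$ with $|K:L|=p$, and a class $\chi\in H^1(K;\F_p)=\operatorname{Hom}(K,\F_p)$ with kernel $L$. As $K/L$ is central in $G/L$, the class $\chi$ is $G$-invariant. Let $B=k[K]$. Since $J^i\cap B=(J\cap B)^i$, we write $J^i$ for this ideal of $B$ as well. For $i\leq0$, $J^i$ is the whole algebra.

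\begin{definition}
A linear operator $f$ on $A$ or $B$ \emph{is $O(n)$} if $f(J^i)\subset J^{i+n}$ for all $i\geq0$. A bilinear map $f$ \emph{is $O(n)$} if $f(J^i,J^j)\subset J^{i+j+n}$ for all $i,j\geq0$. The \emph{defect} of a linear operator $\delta$ is the bilinear map
$$
\dot\delta(x,y)=\delta(xy)-\delta(x)y-x\delta(y).
$$
An operator on $B$ is \emph{negligible} if it has the form $\ad b+O(1)$ with $b\in B$.
\end{definition}

The following properties are used throughout.
\begin{enumerate}[(D1)]
\item If $\dot\delta=O(1)$, then $\delta=O(-1)$, by induction on $i$. It induces a derivation of degree $-1$ on $\gr B=\bigoplus J^i/J^{i+1}$. If moreover $\delta(J)\subset J$, then $\delta=O(0)$ and it induces a derivation of degree $0$.
\item The defect of $[\delta,\eta]$ is
$$
\delta\circ\dot\eta-\dot\eta\circ(\delta\otimes1+1\otimes\delta)
-\eta\circ\dot\delta+\dot\delta\circ(\eta\otimes1+1\otimes\eta).
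$$
So if $\delta$ and $\eta$ have defect $O(n)$ with $n\geq1$, then $[\delta,\eta]$ has defect $O(n-1)$.
\item Negligible operators form a Lie algebra closed under $p$-th powers. A negligible operator $\delta$ is $O(0)$ and satisfies $\eps\delta=0$.
\end{enumerate}

\subsection{The derivation of a degree one class}
The formula $\partial(g)=\chi(g)g$, for $g\in K$, defines a derivation $\partial$ of $B$. It is $O(0)$, because $\chi(E)=0$, and $\partial^p=\partial$. For $w\in\F_p$, an element $x$ has \emph{weight} $w$ if $\partial x=wx$, and an operator $\delta$ has \emph{weight} $w$ if $[\partial,\delta]=w\delta$. Every operator $\delta$ is the sum of its weight components $\delta_w$, each of which is obtained by applying a polynomial in $\ad\partial$ to $\delta$. By (D2), if $\delta$ has defect $O(n)$, then so does each $\delta_w$.

The algebra $\gr B$ is the skew group algebra $S\rtimes K/E$, where $S=\gr k[E]$. Here $S_1\cong k\otimes E$, and
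$$
S=k[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p)
$$
for every basis $t_1,\dots,t_r$ of $S_1$. In particular, for $0\neq t\in S_1$, the annihilator of $t^{p-1}$ is $tS$ and the annihilator of $t$ is $t^{p-1}S$.

The next lemma is a truncated version of the usual low degree computation of the Hochschild cohomology of a skew group algebra (compare \cite{Farinati}).

\begin{lemma}\label{rigidity}
\begin{enumerate}[\rm (a)]
\item An element of degree $0$ in $\gr B$ which commutes with $S_1$ has weight $0$.
\item An operator on $B$ with nonzero weight and defect $O(1)$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
An element as in (a) is supported on $C/E$, where $\chi$ vanishes.

For (b), by (D1) it is enough to consider a derivation $\Delta$ of $\gr B$ of weight $w\neq0$ and degree $d\in\{-1,0\}$, and to show that $\Delta=\ad b$ with $b$ of degree $d$. For $d=-1$ this means $\Delta=0$.

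For $v\in S_1$ write $\Delta(v)=\sum_g f_g(v)g$, where $g$ runs over the elements of $K/E$ with $\chi(g)=w$ and $f_g\colon S_1\to S_{d+1}$ is linear. Fix such a $g$ and put $v^\sharp=gvg^{-1}-v$. Apply $\Delta$ to the relations $vv'=v'v$ and $v^p=0$. Using the identity $\sum_{i=0}^{p-1}X^iY^{p-1-i}=(Y-X)^{p-1}$, we find
\begin{equation}\label{relations}
f_g(v)\,v'^\sharp=f_g(v')\,v^\sharp
\qquad\text{and}\qquad
f_g(v)\,(v^\sharp)^{p-1}=0 .
\end{equation}
As $g\notin C/E$, there is $v_0\in S_1$ with $t=v_0^\sharp\neq0$. The second equation gives $f_g(v_0)=b_gt$ for some $b_g\in S_d$. The map $f(v)=f_g(v)-b_gv^\sharp$ also satisfies \eqref{relations}, and $f(v_0)=0$. Hence $f(v)t=0$ for all $v$, that is,
$$
f(v)\in t^{p-1}S\cap S_{d+1}.
$$
This space is zero unless $p=2$ and $d=0$. In that case $f(v)\in kt$, so the second equation gives $f(v)=0$ whenever $v^\sharp\notin kt$. Such vectors $v$ exist because $E$ is admissible, and therefore they span $S_1$. Thus $f=0$ in all cases.

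Put $b=\sum_g b_gg$. The derivation $\Delta'=\Delta-\ad b$ has weight $w$ and vanishes on $S$. Let $x\in K/E$. If $d=-1$, then $\Delta'(x)=0$ for degree reasons. If $d=0$, apply $\Delta'$ to $xv=(xvx^{-1})x$ to see that $\Delta'(x)x^{-1}$ commutes with $S_1$. This element has weight $w\neq0$, so it vanishes by (a). Hence $\Delta'=0$.
\end{proof}

\subsection{Iterated commutators}
By (D2), each commutator can lower the order of the defect by one. Starting from defect $O(p-1)$ leaves enough room to compute a $p$-th power.

\begin{lemma}\label{jacobson}
If $\delta$ is an operator on $B$ with defect $O(p-1)$, then $[\partial,\delta]$ and $(\delta-\partial)^p-\delta^p+\partial$ are negligible.
\end{lemma}
\begin{proof}
For $w\neq0$ and $0\leq i\leq p-2$, let $\eta_{w,i}=(\ad\delta_0)^i(\delta_w)$, and assign to this symbol the length $i+1$. It has weight $w$, and by (D2) it has defect $O(p-1-i)$. So it is negligible by Lemma \ref{rigidity}.

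For $1\leq j\leq p-1$, let $\mathcal M_j$ be the span of the Lie monomials in the $\eta_{w,i}$ of total length $j$. Its elements are negligible by (D3). We have
$$
[\partial,\delta]=\sum_w w\delta_w\in\mathcal M_1,\qquad
[\partial,\mathcal M_j]\subset\mathcal M_j ,
$$
and $[\delta,\mathcal M_j]\subset\mathcal M_{j+1}$ for $j\leq p-2$.

By Jacobson's formula \cite[V.7]{Jacobson}, $(\delta-\partial)^p-\delta^p+\partial^p$ is a linear combination of the operators obtained from $[\partial,\delta]$ by applying $\ad\partial$ or $\ad\delta$ a total of $p-2$ times. Each of them lies in some $\mathcal M_j$.
\end{proof}


\section{Lifting along a tower of central extensions}\label{sec:lifting}

A homomorphism $H\to G/K$ will be recorded as a $G/K$-homogeneous copy of $H$ inside $A$. To lift it along the central extension
$$
1\to K/L\to G/L\to G/K\to1
$$
we must be allowed to perturb the multiplication of $A$.

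\begin{definition}
An \emph{approximate basis} is a pair $(*,H)$ such that:
\begin{enumerate}[(i)]
\item $*$ is an associative bilinear product on $A$ with $x*y-xy=O(p)$, and
\item $H$ is a basis of $A$ which is a group under $*$.
\end{enumerate}
It has \emph{level} $K$ if all the elements of $H$ are $G/K$-homogeneous.
\end{definition}

Each $J^i$ is an ideal for $*$, and the two products have the same associated graded algebra. The map $\eps$ is multiplicative for $*$ and $H$ is a $p$-group, so $\eps(h)=1$ for all $h\in H$. At level $K$, reduction modulo $J$ shows that the degree is an epimorphism $H\to G/K$. Its kernel $H_K$ is a basis of $B$, so $(B,*)=k[H_K]$.

Let $\varphi$ be a linear automorphism of $A$ of one of the following two kinds: an inner automorphism, or a map $\varphi=1+O(1)$ with $\varphi(xy)-\varphi(x)\varphi(y)=O(p)$. Transporting $*$ and $H$ along $\varphi$ gives another approximate basis. We call two approximate bases \emph{equivalent} if they are related by a sequence of such moves. Their images in $A/J$ are then conjugate.

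\subsection{Comparing degree one classes}
Fix an approximate basis of level $K$. Every $\psi\in\operatorname{Hom}(H_K,k)$ defines a derivation $\partial'_\psi$ of $(B,*)$ by $\partial'_\psi(h)=\psi(h)h$, and these derivations commute with each other.

The filtration is finite and $\gr B$ is generated in degrees $0$ and $1$, so $J^i$ is also the $i$-th power of $J$ for $*$. It follows that $\partial'_\psi=O(-1)$. Hence the defect of $\partial'_\psi$, taken as always with respect to the original product, is $O(p-1)$.

The functional $\eps\partial$ vanishes on $J$ and satisfies
\begin{equation}\label{point}
\eps\partial(xy)=\eps\partial(x)\,\eps(y)+\eps(x)\,\eps\partial(y).
\end{equation}
So it restricts to a homomorphism $\chi'\colon H_K\to k$, the class corresponding to $\chi$. We write $\partial'=\partial'_{\chi'}$.

\begin{lemma}\label{comparison}
We have $\partial'^{\,p}=\partial'$, and $D=\partial'-\partial$ is negligible.
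\end{lemma}
\begin{proof}
By construction $\eps D=0$. Lemma \ref{jacobson} says that
$$
N=D^p-D-(\partial'^{\,p}-\partial')
$$
is negligible. Composing with $\eps$ and evaluating at $h\in H_K$ gives $\chi'(h)^p=\chi'(h)$. Therefore $\partial'^{\,p}=\partial'$ and $N=D^p-D$.

By the same lemma $[\partial,\partial'_\psi]$ is negligible for every $\psi$, so
$$
\eps\partial'_\psi D=\eps D\partial'_\psi+\eps[\partial,\partial'_\psi]=0 .
$$
The common kernel of $\eps$ and of all the $\eps\partial'_\psi$ is $I(H_K)^2$, the square being taken in $(B,*)$. Hence $D(B)\subset I(H_K)^2$.

Next we prove that $D$ preserves $J$. Let $R$ be a free associative algebra on $x_1,\dots,x_s$, and let $R_+$ be the ideal generated by the variables. Choose an epimorphism $\pi\colon R\to(B,*)$ with $\pi(R_+)=I(H_K)$. By the previous paragraph there is a derivation $\tilde D$ of $R$ with
$$
\tilde D(x_i)\in R_+^2\qquad\text{and}\qquad\pi\tilde D(x_i)=D\pi(x_i).
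$$
Since $\tilde D^m(R)\subset R_+^m$, we can fix $n$ such that $\pi\tilde D^{p^n}=0$.

For the product $*$, the operator $\partial'$ satisfies the Leibniz rule exactly, and $\partial$ satisfies it modulo $J^p$. By induction on the length of a word, $\Theta=\pi\tilde D-D\pi$ takes values in $J^p$. For every $m\geq1$,
\begin{equation}\label{telescope}
\pi\tilde D^m-D^m\pi=\sum_{j=0}^{m-1}D^j\,\Theta\,\tilde D^{m-1-j}.
\end{equation}
As $D=O(-1)$, the right hand side takes values in $J$ when $m\leq p$. Since $N(J)\subset J$, it follows that $\tilde N=\tilde D^p-\tilde D$ preserves $\pi^{-1}(J)$. Then so does
$$
\tilde D=\tilde D^{p^n}-\sum_{i=0}^{n-1}\tilde N^{p^i}.
$$
Thus $D(J)\subset J$, and $D=O(0)$ by (D1).

Now \eqref{telescope} with $m=p^n$ gives $D^{p^n}(B)\subset J^p\subset J^2$. So the derivation $(\gr D)^{p^n}$ of $\gr B$ vanishes in degrees $0$ and $1$, and hence it is zero. In other words $D^{p^n}=O(1)$. By (D3), $D=D^{p^n}-\sum_{i<n}N^{p^i}$ is negligible.
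\end{proof}

\begin{lemma}\label{inner}
After conjugating the approximate basis by a unit of $B$, we have $\partial'=\partial+O(1)$, and every $h\in H$ is congruent modulo $J$ to a $G/L$-homogeneous element.
\end{lemma}
\begin{proof}
By \eqref{point} and the invariance of $\chi$, the functional $\eps\partial$ is invariant under conjugation by units of $B$ and by elements of $G$. Every $h\in H$ has the form $vg$ with $v\in B^\times$ and $g\in G$. So $\chi'$ is $H$-invariant, and it does not change when $H$ is conjugated by a unit of $B$.

We work in $\gr B$, keeping the same names for the induced operators. By Lemma \ref{comparison}, $\partial'=\partial+\ad b$ with $b\in k[K/E]$. The operator $P(x)=\partial x+bx$ satisfies
$$
P(xy)=\partial'(x)y+xP(y)=P(x)y+x\partial(y).
$$
Because $\partial^p=\partial$ and $\partial'^{\,p}=\partial'$, the same identities hold for every $P^{p^n}$.

For large $n$, the operator $P^{p^n}$ is diagonalizable over $k$. So it has an eigenvector $u\in k[K/E]$ with $\eps(u)\neq0$. Evaluate $P^{p^n}$ on $(uyu^{-1})u=uy$, using the first identity on the left and the second one on the right. We get $\partial'(uyu^{-1})=u\partial(y)u^{-1}$. After conjugating by a lift of $u$ to $B$, we may therefore assume that $\partial'=\partial$ on $\gr B$.

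Let $h=vg\in H$. Conjugation by $h$ commutes with $\partial'$, and conjugation by $g$ commutes with $\partial$. So conjugation by the image $\bar v\in k[K/E]$ of $v$ commutes with $\partial$ on $\gr B$. This means that $c=\bar v^{-1}\partial(\bar v)$ is central in $\gr B$, and $c$ has weight $0$ by Lemma \ref{rigidity}(a).

Comparing weights in $\partial(\bar v)=\bar vc$ gives $w\bar v_w=\bar v_wc$ for all $w$. One of the components $\bar v_w$ is a unit, so $c$ is the scalar $w$. Hence $\bar v$ has weight $w$, and it is supported on one coset of $L/E$.
\end{proof}

\subsection{The lifting step}
It remains to remove the error terms in $J$. We use truncated exponentials, as in the toral switching of D.J.~Winter \cite{Winter} and its version for gradings \cite{Mattarei}.

\begin{proposition}\label{lifting}
Every approximate basis of level $K$ is equivalent to one of level $L$.
\end{proposition}
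\begin{proof}
We assume the conclusion of Lemma \ref{inner}. Taking degrees modulo $J$ gives a homomorphism $\deg\colon H\to G/L$, and $\chi(\deg h)=\chi'(h)$ for $h\in H_K$. Choose a function $s\colon G/L\to\F_p$ with $s(qx)=s(q)+\chi(x)$ for all $x\in K/L$. Define operators on $A$ by
$$
\sigma(g)=s(gL)\,g\quad(g\in G),\qquad
\sigma'(h)=s(\deg h)\,h\quad(h\in H).
$$
Both preserve the $G/K$-grading and equal their own $p$-th powers, and $\sigma=O(0)$. If $\sigma'=\sigma$, then $H$ has level $L$. So our aim is to remove $d=\sigma'-\sigma$.

First, $d=O(1)$. Indeed, let $h\in H$ and $x\in J^i\cap B$, and let $h_0\equiv h\pmod J$ be $G/L$-homogeneous. Modulo $J^{i+1}$,
\begin{align*}
\sigma'(x*h)&=\bigl(\partial'x+s(\deg h)x\bigr)*h\\
&\equiv\bigl(\partial x+s(\deg h)x\bigr)h_0=\sigma(xh_0)\equiv\sigma(x*h),
\end{align*}
and such elements $x*h$ span $J^i$.

Second, $\dot d=O(p)$. The scalar $c(q_1,q_2)=s(q_1q_2)-s(q_1)-s(q_2)$ depends only on the images of $q_1$ and $q_2$ in $G/K$. For $G/K$-homogeneous $x$ and $y$ of these degrees we have $\dot\sigma(x,y)=c(q_1,q_2)xy$. The operator $\sigma'$ satisfies the same identity for the product $*$. Since $\sigma'=O(0)$, the claim follows by subtracting.

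If $\eta$ preserves the $G/K$-grading and has defect $O(p)$, then so does $[\sigma,\eta]$. This is because the two terms of (D2) which involve $\dot\sigma$ add up to $-c(q_1,q_2)\dot\eta$. Consequently the components $d_w$ of $d$ in the eigenspaces of $\ad\sigma$ have defect $O(p)$.

Now suppose that $d=O(n)$ with $n\geq1$, so that each $d_w$ is $O(n)$. From
$$
\sigma+d=(\sigma+d)^p=\sigma+(\ad\sigma)^{p-1}(d)+O(2n)=\sigma+d-d_0+O(2n)
$$
we get $d_0=O(n+1)$. Put
$$
\delta=\sum_{w\neq0}w^{-1}d_w
\qquad\text{and}\qquad
\varphi=\sum_{i=0}^{p-1}\frac{\delta^i}{i!}.
$$
The operator $\delta$ is $O(1)$ and has defect $O(p)$. By the Leibniz formula, $\varphi(x)\varphi(y)-\varphi(xy)$ agrees up to $O(p)$ with a combination of terms $\delta^i(x)\delta^j(y)$ with $i+j\geq p$. So it is $O(p)$.

Moreover $\varphi$ preserves the $G/K$-grading. Transport along $\varphi$ therefore gives an equivalent approximate basis of level $K$, with the same map $\deg$. Its operator $\sigma'$ is
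$$
\varphi\sigma'\varphi^{-1}=\sigma+d+[\delta,\sigma]+O(n+1)=\sigma+O(n+1).
$$
The second claim holds for the new basis by the same argument, so we can repeat the construction. As $J$ is nilpotent, we reach $\sigma'=\sigma$ in finitely many steps.
\end{proof}

\begin{theorem}\label{graded}
Let $E$ be an admissible subgroup of $G$ with centralizer $C$, and let $H$ be a group of units of $k[G]$ which is a basis. Then the image of $H$ in $k[G/E]$ is conjugate to a group of $G/C$-homogeneous units.
\end{theorem}
\begin{proof}
With the original product, $H$ is an approximate basis of level $G$. Apply Proposition \ref{lifting} along the part of a chief series that runs from $G$ down to $C$.
\end{proof}

\begin{remark}\label{dihedral}
For $p=2$ the condition on $E$ is needed in Theorem \ref{graded}. Let $G=D_8$ be generated by two involutions $x$ and $y$, and let $E=C$ be the Klein four group containing $y$. With $X=x-1$ and $Y=y-1$,
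$$
k[D_8]=k\langle X,Y\rangle/(X^2,\,Y^2,\,XYXY-YXYX).
$$
For $\lambda\in k\setminus\F_2$, the substitution $X\mapsto\lambda X$, $Y\mapsto Y$ is an automorphism. It takes $G$ to a group basis containing $(1-\lambda)+\lambda x$, and this element is not homogeneous in the commutative algebra $k[G/E]$.
\end{remark}


\section{Group bases over the prime field}\label{sec:prime}

Let $G$, $H$, $E$, $C$ and $M$ be as in Theorem \ref{main}. We identify $H$ with a group of units of $\F_p[G]$ which is a basis. The proof of the next lemma uses the fixed point argument of D.B.~Coleman \cite{Coleman}.

\begin{lemma}\label{descent}
After conjugating $H$ by a unit of $\F_p[G]$, its image in $\F_p[G/ME]$ consists of $G/C$-homogeneous elements.
\end{lemma}
\begin{proof}
Let $\bar G=G/ME$, and write $\bar h$ for the image of $h\in H$. By Theorem \ref{graded} there is a unit $u\in k[\bar G]$ such that all the elements $h_1=u^{-1}\bar hu$ are $G/C$-homogeneous. Their degrees exhaust $G/C$, because they span $k[\bar G]$.

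Let $F$ be the ring automorphism of $k[\bar G]$ which raises coefficients to the $p$-th power. Put $v=u^{-1}F(u)$, with homogeneous components $v_q$, $q\in G/C$. Since $F(\bar h)=\bar h$, we have $h_1v=vF(h_1)$. If $h_1$ has degree $a$, then so does $F(h_1)$, and
\begin{equation}\label{coleman}
h_1v_q=v_{aqa^{-1}}F(h_1).
\end{equation}
Applying $\eps$, we see that $q\mapsto\eps(v_q)$ is a class function on $G/C$. Its sum is $\eps(v)\neq0$, and noncentral classes have size divisible by $p$. So $v_q$ is a unit for some central $q\in G/C$.

Every $g$ in the coset $q$ satisfies $[g,G]\leq C\cap G'=M$. Hence $v_q$ is central in $k[\bar G]$, and \eqref{coleman} gives $F(h_1)=h_1$ for all $h\in H$.

Thus the linear system $\bar hx=xh_1$ $(h\in H)$ is defined over $\F_p$. It has the solution $u$ over $k$, with $\eps(u)\neq0$. So it has a solution of nonzero augmentation over $\F_p$. Any lift of that solution to $\F_p[G]$ is the required unit.
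\end{proof}

\begin{theorem}\label{epi}
There is an epimorphism from $H$ onto $G_1=G/M^p[M,C]$.
\end{theorem}
\begin{proof}
Let $C_1$ and $E_1$ be the images of $C$ and $ME$ in $G_1$. Then $E_1$ is elementary abelian and central in $C_1$, and $[C_1,G_1]\leq E_1$. By Lemma \ref{descent}, we may assume that the image of $H$ in $\F_p[G_1]$ lies in the group $U$ which Lemma \ref{retraction} attaches to $(G_1,C_1,E_1)$.

That lemma gives a homomorphism $\rho\colon H\to G_1$ with $\rho(h)\equiv h\pmod{I(G_1)^2}$. The images of the elements $h-1$ span $I(G_1)$, and $I(G_1)/I(G_1)^2\cong G_1/\Phi(G_1)$. Therefore $\rho(H)\Phi(G_1)=G_1$, and $\rho$ is onto.
\end{proof}


\appendix
\section{A retraction in the small group algebra}\label{sec:retraction}

Here all coefficients are in $\F_p$. Let $E\leq C$ be normal subgroups of a finite $p$-group $G$, and assume only that $E$ is elementary abelian and central in $C$, and that $[C,G]\leq E$. The argument adapts the one in \cite{Sandling}, where $C=G$.

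We use the following results of S.A.~Jennings, M.~Lazard and D.~Quillen on the dimension subgroups $D_i=C\cap(1+I(C)^i)$ (see \cite{Jennings}, \cite{Quillen} and \cite[Chapters 11 and 12]{DDMS}).
\begin{enumerate}[(J1)]
\item $D_m=\prod_{ip^j\geq m}\gamma_i(C)^{p^j}$, where $\gamma_i(C)$ is the lower central series. In particular $D_2=\Phi(C)$.
\item Let $c_1,\dots,c_m$, listed in any order, be lifts of bases of all the factors $D_i/D_{i+1}$. Give $c_j-1$ degree $i$ when $c_j\in D_i\setminus D_{i+1}$. Then the monomials $(c_1-1)^{a_1}\cdots(c_m-1)^{a_m}$ with $0\leq a_j<p$ and degree at least $i$ form a basis of $I(C)^i$.
\end{enumerate}

\begin{lemma}\label{pure}
If $c\in C$ and $c-1\in I(C)^{2p^n}+I(E)I(C)$ with $n\geq1$, then $c\in\Phi(C)^{p^n}$.
\end{lemma}
\begin{proof}
In (J2), start the list with a basis $c_1,\dots,c_r$ of $E$ adapted to the filtration $E\cap D_i$. Let $W$ be the span of the nonempty monomials in the $c_j-1$ with $j>r$. Then $I(C)=I(E)(\F_p\oplus W)\oplus W$, so
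$$
I(E)I(C)=I(E)^2(\F_p\oplus W)+I(E)W .
$$
As $E$ is elementary abelian, this space is spanned by monomials with $\sum a_j\geq2$.

Suppose that $c\in D_i\setminus D_{i+1}$. Modulo $I(C)^{i+1}$, the element $c-1$ is a nonzero combination of the $c_j-1$ of degree $i$. So it does not lie in $I(C)^{i+1}+I(E)I(C)$. The hypothesis therefore forces $c\in D_{2p^n}$. Finally $\gamma_3(C)=\gamma_2(C)^p=1$, so (J1) gives $D_{2p^n}=C^{p^{n+1}}\leq\Phi(C)^{p^n}$.
\end{proof}

\begin{lemma}\label{retraction}
Let $U$ be the group of units of $\F_p[G]$ of augmentation $1$ whose image in $\F_p[G/E]$ is $G/C$-homogeneous. There is a homomorphism $\rho\colon U\to G$ with $\rho(x)\equiv x\pmod{I(G)^2}$ for all $x\in U$.
\end{lemma}
\begin{proof}
Let $J=I(E)\F_p[G]$ and $T=\F_p[G]/JI(G)$. Since $\F_p[G]$ and $\F_p[C]$ are free over $\F_p[E]$, the map $e\mapsto e-1$ identifies $E$ with both $J/JI(G)$ and $I(E)\F_p[C]/I(E)I(C)$. Hence $G$ embeds in $T^\times$, the image of $1+J$ is $E$, and
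$$
\F_p[C]\cap JI(G)=I(E)I(C).
$$

Let $Z$ be the image of $1+I(C)^2$ in $T$. Conjugation by $g\in G$ multiplies each element of $C$ by an element of $E$, which is central in $C$. So it fixes every product $(c-1)(c'-1)$ with $c,c'\in C$ modulo $I(E)I(C)$. Hence $Z$ is central in $T$.

We have $U=G\,(1+I(C))(1+J)$ and $1+I(C)=C\,(1+I(C)^2)$, so the image of $U$ in $T$ is $GZ$. An element of $G\cap Z$ lies in $C$, as one sees modulo $J$, and then it lies in $1+I(C)^2$. Thus $G\cap Z=\Phi(C)$.

If $x\in1+I(C)^2$, then $x^{p^n}\in1+I(C)^{2p^n}$. So Lemma \ref{pure} shows that $\Phi(C)$ is a pure subgroup of the finite abelian $p$-group $Z$, and therefore a direct factor. Let $r\colon Z\to\Phi(C)$ be a retraction. Then $gz\mapsto g\,r(z)$ is a well defined homomorphism $GZ\to G$, and we let $\rho$ be its composite with $U\to GZ$. The congruence holds because $z$ and $r(z)$ are congruent to $1$ modulo $I(G)^2$, and $JI(G)\subset I(G)^2$.
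\end{proof}

\end{document}
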